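\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeros of newforms at the Planck scale]{Zeros of newforms of large weight and level at the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian model makes three predictions about the zeros of a Hecke cusp form of large weight $k$. They should equidistribute in every ball of area $k^{-1+\eps}$. At scale $k^{-1/2}$ they should look like the zeros of the Gaussian entire function. About $\frac1{4\pi}\sqrt k\log k$ of them should lie on each of the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1/2$. We prove all three, unconditionally, in the standard fundamental domain of $\operatorname{SL}_2(\mathbb Z)$, for almost all newforms of weight $k$ and prime level $q$, provided that $\log q/\log k\to\infty$. For the first it suffices that $q$ exceed a power of $k$ depending on $\eps$. The level one case is not settled here.
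\end{abstract}

\maketitle

\section{Introduction}

A modular form of weight $k$ has $k/4\pi$ zeros per unit of hyperbolic area on average, so the natural spacing between its zeros is the Planck length $k^{-1/2}$. For Hecke cusp forms of level one, Rudnick \cite{R} deduced from the mass equidistribution conjecture that the zeros equidistribute in the fundamental domain
\[
\mathcal F=\{z: |\operatorname{Re}z|\le 1/2,\ |z|\ge1\}.
\]
That conjecture was then proved by Holowinsky and Soundararajan \cite{HS}.

One expects much more, namely that the zeros of a Hecke form behave like those of a Gaussian random cusp form. We consider two aspects of this expectation:
\begin{itemize}
\item[1)] the zeros in balls whose radius is close or equal to the Planck length;
\item[2)] the zeros on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1/2$, where the form is real.
\end{itemize}

Let $k$ be even, let $q$ be prime, and let $\mathcal H_k(q)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(q)$. We write $\mathbb P_f$ and $\E_f$ for the uniform probability and average on $\mathcal H_k(q)$. An asymptotic holds \emph{for almost all $f$} if it holds in $\mathbb P_f$-probability. We mostly work in the range
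\begin{equation}\label{range}
k\to\infty,\qquad \frac{\log q}{\log k}\to\infty ,
\end{equation}
where the second quantity may grow arbitrarily slowly. Zeros $\varrho$ of $f$ are counted in the upper half-plane with multiplicity, and $\Area$ denotes hyperbolic area.

The theorems below confirm the predicted scale, local law and constant in this range. They fall short of the original conjectures in three ways. The level must grow, a proportion $o(1)$ of the forms is discarded, and we treat only the part of $\Gamma_0(q)\backslash\mathbb H$ next to the cusp $\infty$, which contains $\mathcal F$ as one of $q+1$ tiles. The proofs use arbitrarily high moments, and these are not available in level one.

\subsection{Zeros in shrinking hyperbolic balls}

In level one, Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} showed that the zeros equidistribute in balls whose radius is a small negative power of $\log k$. For almost all forms they reached a small negative power of $k$. Assuming the Generalized Lindel\"of Hypothesis, and using work of Young \cite{Y}, they reached radius $k^{-1/8+\eps}$. They predicted that area $k^{-1+\eps}$ should suffice. Our first theorem reaches this scale in all balls simultaneously.

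\begin{theorem}\label{thm:balls}
There is an absolute constant $A$ with the following property. Let $0<\eps<1/4$, let $k\to\infty$, and let $q\ge k^{A/\eps}$. Then a proportion $1-o(1)$ of the forms $f\in\mathcal H_k(q)$ satisfy
\[
\#\{\varrho\in B(z_0,r)\}=\frac{k}{4\pi}\Area(B(z_0,r))+O\big(rk^{1/2+\eps}\big)
\]
for every hyperbolic ball with $1/2\le \operatorname{Im}z_0\le k^{1/2-\eps}$ and $k^{-1/2+\eps}\le r\le1$.
\end{theorem}

At the Planck scale itself, equidistribution gives way to a limiting point process. For Gaussian random holomorphic sections this is the zero set of the Gaussian entire function
\[
\mathsf G(\zeta)=\sum_{j\ge0}\xi_j\frac{\zeta^j}{\sqrt{j!}},
\]
where the $\xi_j$ are independent standard complex Gaussians; see Bleher, Shiffman and Zelditch \cite{BSZ}. Gaussian behavior of the moments of Hecke forms is discussed by Blomer, Khan and Young \cite{BKY}. In the next theorem the form is held fixed and only the point $z=x+iy$ is averaged.

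\begin{theorem}\label{thm:gef}
Assume \eqref{range}. Let $\mathcal R\subset\mathcal F$ be compact and of positive area, and let $\nu$ be hyperbolic area on $\mathcal R$, scaled to have mass one. Normalize $F=c_fy^{k/2}f$ by $\int|F|^2d\nu=1$. Fix an integer $m\ge1$, a continuous compactly supported $\phi:\mathbb C\to\mathbb R$, and a bounded continuous $\Psi:\mathbb R\to\mathbb R$. Then for almost all $f$ we have $\int |F|^{2m}\,d\nu\to m!$ and
\[
\int\Psi\Big(\sum_{\varrho}\phi\Big(\frac{\sqrt k}{2y}(\varrho-z)\Big)\Big)d\nu(z)\longrightarrow
\E\,\Psi\Big(\sum_{\mathsf G(\zeta)=0}\phi(\zeta)\Big).
\]
\end{theorem}

\subsection{Real zeros}

Ghosh and Sarnak \cite{GS} initiated the study of real zeros of Hecke cusp forms. Their Gaussian model predicts $\frac1{4\pi}\sqrt k\log k$ zeros on each of the two vertical lines; see also \cite{RMF} for real zeros of Gaussian random modular forms. For every Hecke form of level one they found $k^{1/4-1/80-\eps}$ real zeros. Matom\"aki \cite{Ma} improved this to $k^{1/4-\eps}$, and \cite{LMR} gives $k^{1/2-\eps}$ under the Generalized Lindel\"of Hypothesis.

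These arguments detect zeros above height $\sqrt k$, where one Fourier coefficient dominates. The predicted main term comes from lower heights, where many coefficients interact. We obtain it with the predicted constant.

\begin{theorem}\label{thm:real}
Assume \eqref{range} and let $x_0\in\{0,1/2\}$. For almost all $f$,
\[
\#\{y\ge1: f(x_0+iy)=0\}\sim\frac{\sqrt k\,\log k}{4\pi}.
\]
Moreover, for fixed $1\le a<b$ and almost all $f$,
\[
\#\{a\le y\le b: f(x_0+iy)=0\}\sim\frac{\sqrt k}{2\pi}\log\frac ba .
\]
\end{theorem}

As in Serre \cite{Se}, the trace formula lets us replace Hecke eigenvalues by a random multiplicative function. Central limit theorems for short or twisted sums of Rademacher and Steinhaus random multiplicative functions are due to Chatterjee and Soundararajan \cite{CS}, Benatar, Nishry and Rodgers \cite{BNR}, Soundararajan and Xu \cite{SX}, and Pandey, Wang and Xu \cite{PWX}. Benatar, Borichev and Sodin \cite{BBS} studied zeros of power series with such coefficients.

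We need two further inputs. One is a count of off-diagonal terms whose saving grows with the order of the moment (Lemma \ref{lem:count}). It excludes zero-free discs everywhere at once. The other is a variance bound with no logarithmic loss (Proposition \ref{prop:bad}). It shows that rare clusters of real zeros do not affect the total.

Section 2 treats zeros in small balls, and Section 3 treats real zeros. They rest on three propositions about the Fourier series of $f$, which are proved in Section 4.

\section{Zeros in balls near the Planck scale}

Put $\kappa=k-1$ and write $f(z)=\sum_n\lambda_f(n)n^{\kappa/2}e(nz)$. By Deligne's bound, $|\lambda_f(n)|\le\tau(n)$, where $\tau$ is the divisor function. To a height $y$ we attach
\[
N=\frac{\kappa}{4\pi y},\qquad H=\frac N{\sqrt\kappa},
\]
and we set $w(v)=(ve^{1-v})^{\kappa/2}$. Then
\begin{equation}\label{w}
w\Big(1+\frac s{\sqrt\kappa}\Big)\le \exp\big(-c\min(s^2,\sqrt k|s|)\big),\qquad
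w\Big(1+\frac s{\sqrt\kappa}\Big)\to e^{-s^2/4}.
\end{equation}
Here and below $c$ is a small positive constant, which may change from line to line. Define
\[
\Phi_{f,z}(\zeta)=\frac{1}{(2\pi)^{1/4}H^{1/2}}\sum_{n\ge1}\lambda_f(n)\,w\Big(\frac nN\Big)e(nx)\,e^{i\zeta(n-N)/H},
\qquad Z_f(z)=\Phi_{f,z}(0).
\]
The function $Z_f(z)$ is a constant multiple of $y^{k/2}f(z)$. The function $\Phi_{f,z}(\zeta)$ equals $f(z+2y\zeta/\sqrt\kappa)$ times a nowhere vanishing holomorphic function of $\zeta$. For $1/20\le y\le\sqrt k$ we have the trivial bound $Z_f(z)\ll k^2$. In the same range, and for bounded $\zeta$, the terms outside the \emph{window} $|n-N|\le H\log k$ contribute $O_B(k^{-B})$ for every $B$.

Theorem \ref{thm:balls} follows from the first proposition.

\begin{proposition}\label{prop:holes}
Under the hypotheses of Theorem \ref{thm:balls}, put $h=k^{-1/2+\eps}$. For a proportion $1-o(1)$ of the forms $f$, every point with $1/10\le y\le4k^{1/2-\eps}$ lies within hyperbolic distance $2h$ of a point where $|Z_f|\ge1/k$.
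\end{proposition}

For the second proposition, put
\[
\Theta_f=\sum_{d\le k^2}\frac{\lambda_f(d^2)}d,\qquad
G(\zeta)=e^{-\zeta^2/2}\sum_{j\ge0}\xi_j\frac{(i\zeta)^j}{\sqrt{j!}},
\]
with independent standard Gaussians $\xi_j$. We say that $G$ is of complex or real type according as the $\xi_j$ are complex or real. In both cases $\E\,G(\zeta)\overline{G(\zeta')}=e^{-(\zeta-\overline{\zeta'})^2/2}$. The expectation $\E\,G(\zeta)G(\zeta')$ is $0$ for complex type and $e^{-(\zeta+\zeta')^2/2}$ for real type.

Call two heights $y_1\asymp y_2$ \emph{separated} if $|y_1/y_2-a/b|>k^{-1/3}$ for all positive integers $a,b\le k^{1/10}$.

\begin{proposition}\label{prop:clt}
Assume \eqref{range} and fix $0<\eta<1/2$. Fix $x_1,x_2$, each either irrational or in $\{0,1/2\}$. Let $z_j=x_j+iy_j$, where $y_1,y_2\in[1/2,k^{1/2-\eta}]$ are separated and may vary with $k$. Then
\[
(\Theta_f,\Phi_{f,z_1},\Phi_{f,z_2})\longrightarrow(\widetilde\Theta,\widetilde\Theta^{1/2}G_1,\widetilde\Theta^{1/2}G_2)
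\]
in law, for locally uniform convergence in $\zeta$. Here $\widetilde\Theta>0$, $G_1$ and $G_2$ are independent, and $G_j$ is of complex type if $x_j$ is irrational and of real type otherwise. All joint moments converge as well. For each $r$ we also have $\E_f|Z_f(z)|^r\ll1$, uniformly for all $z$ with $1/2\le y\le k^{1/2-\eta}$.
\end{proposition}

We pass from values to zeros by a form of Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Let $0<\delta\le1/4$, let $D$ be the Euclidean disc of radius $2\delta y_1$ about $z_1=x_1+iy_1$, and suppose that $|Z_f|\le\mathcal M$ on $D$. Then the number of zeros with $|\varrho-z_1|\le\delta y_1$, and the mean of $\log(\mathcal M/|Z_f|)$ over $D$, are both
\[
\ll k\delta^2+\log\big(\mathcal M/|Z_f(z_1)|\big).
\]
Also, $|Z_f(z_1)|^2$ is at most $e^{O(k\delta^2)}$ times the mean of $|Z_f|^2$ over $D$.
\end{lemma}

\begin{proof}
Expand $\log y$ about $y_1$. On $D$ this gives $|Z_f|=|g|e^{O(k\delta^2)}$, where $g$ is a constant multiple of the holomorphic function $f(z)e^{-ikz/2y_1}$. Apply Jensen's formula to $g$, and the sub-mean value inequality to $\log|g|$ and $|g|^2$.
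\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $f$ satisfy the conclusion of Proposition \ref{prop:holes}. We use Lemma \ref{lem:jensen} with $\delta=4h$ and $\mathcal M=k^3$. It shows that $\big|\log|Z_f|\big|$ has mean $O(kh^2)$ over every ball of radius $h$ centered in the region of that proposition.

As in \cite{R,LMR}, for smooth compactly supported $\phi$ we have
\[
\sum_\varrho\phi(\varrho)=\frac k{4\pi}\iint\phi\,\frac{dx\,dy}{y^2}
+\frac1{2\pi}\iint\log|Z_f|\cdot y^2(\phi_{xx}+\phi_{yy})\,\frac{dx\,dy}{y^2}.
\]
Take for $\phi$ a radial majorant or minorant of the indicator of $B(z_0,r)$ that differs from it only on an annulus of width $h/2$ and has hyperbolic Laplacian $O(h^{-2})$. The first term is then $\frac k{4\pi}\Area(B(z_0,r))+O(krh)$. The annulus is covered by $O(r/h)$ balls of radius $h$. Hence the second term is $\ll h^{-2}\cdot rh\cdot kh^2=krh$.
\end{proof}

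\begin{proof}[Proof of Theorem \ref{thm:gef}]
For $\nu\times\nu$-almost every $(z_1,z_2)$, the real parts are irrational and $|y_1/y_2-a/b|\gg b^{-3}$ for all $a,b$. The heights are then separated for large $k$, so Proposition \ref{prop:clt} applies.

A function $G$ of complex type has the same zero process as $\mathsf G$. By Hurwitz's theorem, the sum of $\phi$ over the zeros is continuous at every holomorphic function that is not identically zero. Let $U_f(z)$ be the integrand in the theorem minus its claimed limit. Then $\E_fU_f(z_1)U_f(z_2)\to0$ for almost every pair. Dominated convergence gives $\E_f(\int U_f\,d\nu)^2\to0$.

The same argument applies to $U_f=|Z_f|^{2m}-m!\,\Theta_f^m$, by the convergence and uniform boundedness of the moments. Thus $\int|Z_f|^{2m}d\nu-m!\,\Theta_f^m\to0$ in probability. Since $\Theta_f$ converges in law to a positive variable, comparison with the case $m=1$ gives $\int|F|^{2m}d\nu\to m!$.
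\end{proof}

\section{Zeros on the vertical geodesics}

In this section we assume \eqref{range} and fix $x_0\in\{0,1/2\}$. We parametrize the line $\operatorname{Re}z=x_0$ by $t=\frac12\sqrt\kappa\log y$, and we write $n_f(J)$ for the number of zeros on it with $t\in J$. Put $Y=\sqrt{k/\log k}$. Few zeros lie above this height, as Ghosh and Sarnak showed in level one.

\begin{lemma}\label{lem:high}
Every $f$ has $O(\sqrt{k\log k})$ zeros with $0\le x<1$ and $y\ge Y$.
\end{lemma}

\begin{proof}
The Hecke recursion gives
\[
\lambda_f(2^j)^2-\lambda_f(2)\lambda_f(2^j)\lambda_f(2^{j+1})+\lambda_f(2^{j+1})^2=1,
\]
so $|\lambda_f(2^j)|+|\lambda_f(2^{j+1})|\ge1$. Hence there is a height $y_1\in[Y/4,Y]$ at which $N$ is an integer with $|\lambda_f(N)|\ge1/2$. At this height $\max_x|Z_f|\gg1/k$. At height $y_1/2$ we have $Z_f\ll k^2$. Therefore
\[
\max_x|f(x+iy_1)|\ge e^{-O(k)}\max_x|f(x+iy_1/2)|.
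\]
Regard $f$ as a function of $e(z)$ on the disc of radius $e^{-\pi y_1}$. Divide it by the Blaschke factors of the zeros with $y\ge y_1$. Each factor has modulus at most $4e^{-\pi y_1}$ at height $y_1$. By the maximum principle there are $O(k/y_1)$ of them.
\end{proof}

Let $R_1$ be the largest power of two not exceeding $10^{-4}\sqrt k$. A \emph{block} is an interval $T=[jR_1,(j+1)R_1)$, with $j\ge0$, that meets the range $y\le Y$. There are $O(\log k)$ blocks. Within a block, $N$ and $H$ denote their values at its lower endpoint, so that $H\gg\sqrt{\log k}$.

Fix $\sigma>0$. A dyadic subinterval $J\subset T$ of length $R\ge1$ is \emph{good} if $|Z_f|^2\ge\sigma/4$ at some point with $t\in J$ and $|x-x_0|\le2R/H$. Otherwise it is \emph{bad}. Implied constants in this section may depend on $\sigma$.

\begin{proposition}\label{prop:bad}
There are sets $\mathcal G_\sigma\subset\mathcal H_k(q)$ with $\lim_{\sigma\to0}\liminf_{k}\mathbb P_f(\mathcal G_\sigma)=1$ that have the following properties.
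\begin{itemize}
\item[(a)] For $1/2\le y\le\sqrt k$ we have $\E_f1_{\mathcal G_\sigma}|Z_f(z)|^2\ll1$.
\item[(b)] For each block $T$ and each power of two $1\le R\le R_1$,
\[
\E_f1_{\mathcal G_\sigma}\#\{J\subset T\text{ bad}:|J|=R\}\ll\frac{R_1}R\Big(\frac1{R^2}+\frac{\log k}{RH}\Big).
\]
\end{itemize}
\end{proposition}

Let $\mathcal G'_\sigma$ consist of the $f\in\mathcal G_\sigma$ for which every block is good. By (b) with $R=R_1$, we have $\mathbb P_f(\mathcal G_\sigma\setminus\mathcal G_\sigma')\to0$. The next lemma allows us to truncate the zero counts.

\begin{lemma}\label{lem:trunc}
There is a constant $C=C(\sigma)$ such that, for every block $T$ and every power of two $1\le R_0\le R_1$,
\[
\E_f1_{\mathcal G'_\sigma}\sum_{\substack{J\subset T\\|J|=R_0}}\max\big(n_f(J)-CR_0^2,\,0\big)
\ll R_1\Big(\frac1{R_0}+\frac{\log k\log H}H\Big).
\]
\end{lemma}

\begin{proof}
For $|J|=R$, let $\mathcal M_J$ be the maximum of $|Z_f|$ on the Euclidean disc of radius $200Ry/\sqrt k$ about the lowest point $x_0+iy$ of the segment $t\in J$. Proposition \ref{prop:bad}(a) and the last part of Lemma \ref{lem:jensen}, with $\delta=k^{-1/2}$, give $\E_f1_{\mathcal G_\sigma}\mathcal M_J^2\ll R^2$.

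Suppose that $J$ is good. Apply Lemma \ref{lem:jensen} with $\delta=50R/\sqrt k$ at the point provided by the definition. The inner disc contains the segment and its translates by all integers of size at most $R/H$. By periodicity these all contain equally many zeros. Since $\log^+\mathcal M\le R^2+\mathcal M^2e^{-R^2}$, we obtain
\begin{equation}\label{goodJ}
n_f(J)\le C\big(R\min(R,H)+\mathcal M_J^2e^{-R^2}\big).
\end{equation}
So the good intervals of length $R_0$ contribute $\ll R_1R_0e^{-R_0^2}$ to the expectation.

Since $T$ is good, every bad interval of length $R_0$ lies in a bad interval of some length $R\ge R_0$ whose dyadic parent is good. Apply \eqref{goodJ} to the parent, and use Proposition \ref{prop:bad}(b). A given $R$ then contributes
\[
\ll\frac{R_1}R\Big(R\min(R,H)\Big(\frac1{R^2}+\frac{\log k}{RH}\Big)+R^2e^{-R^2}\Big)
\ll R_1\Big(\frac1R+\frac{\log k}{\max(R,H)}\Big).
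\]
Summing over the powers of two $R\ge R_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Fix $\sigma$, a small $\eta>0$, and a power of two $R_0$. For $G$ of real type, $e^{-u^2}G(iu)$ is a stationary real Gaussian process with covariance $e^{-(u-u')^2/2}$. Almost surely its zeros are simple and avoid any given point. By Rice's formula \cite{CL}, the number $n_G$ of its zeros in $[0,R_0]$ has mean $R_0/\pi$. The variables $n_G/R_0$ are averages of variables with one fixed integrable law, so they are uniformly integrable. Hence
\[
\alpha(R_0):=\frac{\E\min(n_G,CR_0^2)}{R_0}\longrightarrow\frac1\pi\qquad(R_0\to\infty).
\]

Let $T$ be a block below height $k^{1/2-\eta}$. Consider the pairs of its dyadic subintervals of length $R_0$. There are at most $k^{1/5}$ fractions in the definition of separated heights, and each excludes a proportion $O(k^{-1/3})$ of the pairs. So the lower endpoints are separated for a proportion $1-o(1)$ of the pairs.

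For such a pair, Proposition \ref{prop:clt} shows that the two zero counts converge in law to independent copies of $n_G$. Here we use that $\Phi_{f,x_0+iy}$ is real on the imaginary axis, so that simple zeros stay on the axis under perturbation. The convergence is uniform, because the proposition allows arbitrary sequences of heights. Expanding the square gives, uniformly in $T$,
\[
\E_f\Big|\frac1{R_1}\sum_{J\subset T,\ |J|=R_0}\min(n_f(J),CR_0^2)-\alpha(R_0)\Big|^2\longrightarrow0 .
\]
We combine this with Lemma \ref{lem:trunc}, noting that $H\gg k^\eta$, and then let $R_0\to\infty$. The result is
\begin{equation}\label{block}
\E_f1_{\mathcal G'_\sigma}\Big|n_f(T)-\frac{|T|}\pi\Big|=o(\sqrt k),
\end{equation}
uniformly for these blocks. The same proof gives \eqref{block} for any subinterval of such a block. The segment $a\le y\le b$ meets $O(1)$ blocks and has $t$-length $\frac12\sqrt\kappa\log(b/a)$. Letting $\sigma\to0$ proves the second assertion.

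For the first assertion, the blocks below height $k^{1/2-\eta}$ have total length asymptotic to $\frac14(1-2\eta)\sqrt k\log k$, and \eqref{block} applies to each of them. On the remaining blocks we use Lemma \ref{lem:trunc} with $R_0=1$. The expected number of zeros there, on $\mathcal G'_\sigma$, is
\[
\ll\eta\sqrt k\log k+\sqrt{k\log k}\,\log\log k .
\]
Lemma \ref{lem:high} covers $y\ge Y$. Now let $\eta\to0$, and then $\sigma\to0$.
\end{proof}

\section{Moments of the Fourier series}

In this section $\epsilon$ denotes an arbitrarily small positive number, unrelated to the fixed $\eps$ of Theorem \ref{thm:balls}.

\subsection{Counting in the Sato--Tate model}

For primes $p$, let $\theta_p\in[0,\pi]$ be independent with law $\frac2\pi\sin^2\theta\,d\theta$. Let $X$ be the multiplicative function with $X(p^j)=\sin((j+1)\theta_p)/\sin\theta_p$. We write $\E$ and $\|\cdot\|_r$ for the expectation and norms in this model. The $X(n)$ form an orthonormal basis of $L^2$, and
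\begin{equation}\label{hecke}
|X(n)|\le\tau(n),\qquad X(m)X(n)=\sum_{d\mid(m,n)}X(mn/d^2).
\end{equation}

A \emph{diagram} for $(n_0,\dots,n_r)$ is an array of positive integers $d_{ij}=d_{ji}$, $i\ne j$, with $n_i=\prod_{j\ne i}d_{ij}$ for all $i$.

If $\E\prod X(n_i)\ne0$, then a diagram exists. For two factors this is orthogonality. In general, use \eqref{hecke} to replace the last two factors by some $X(n_{r-1}n_r/d^2)$ for which the expectation is still nonzero. Take a diagram for the shorter tuple. Split its entries at the last index so that they multiply to $n_{r-1}/d$ and $n_r/d$, and set $d_{r-1,r}=d$.

We count diagrams by a device familiar from the estimation of contractions in Wiener chaos (compare \cite{NP}). For $1\le i\le r$, let $T_i$ be a finitely supported function of the variables $d_{ij}$, where $1\le j\le r$ and $j\ne i$. Choose a linear order $\prec$ on $\{1,\dots,r\}$. Regard $T_i$ as a matrix with rows indexed by $(d_{ij})_{j\prec i}$ and columns indexed by $(d_{ij})_{j\succ i}$. Then
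\begin{equation}\label{network}
\Big|\sum_{(d_{ij})}\prod_{i=1}^rT_i\Big|\le\prod_{i=1}^r\|T_i\|_{\mathrm{op}}.
\end{equation}
Indeed, the sum is the product, in the order $\prec$, of the matrices $T_i\otimes\mathrm{Id}$, where the identity acts on the variables $d_{jl}$ with $j\prec i\prec l$.

\begin{lemma}\label{lem:hyper}
For each fixed $r$,
\[
\Big\|\sum_{n\le x}a(n)X(n)\Big\|_r\ll x^\epsilon\Big(\sum_n|a(n)|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $r$ even. By \eqref{hecke}, the $r$th moment is $\ll x^\epsilon\sum_{(d_{ij})}\prod_i|a(\prod_jd_{ij})|$. Apply \eqref{network}. Bound each operator norm by the Hilbert--Schmidt norm, and use the divisor bound.
\end{proof}

Now fix $r$, $m$ and $0<\eta<1$. Suppose that $N\le k^2$ and $k^\eta\le L\le Nk^{-\eta}$. Let $I_1,\dots,I_r$ be intervals of length at most $L$ whose elements are $\asymp N$. Consider diagrams with $n_0=m$ and $n_i\in I_i$. Say that indices $i,j\ge1$ are \emph{tied} if $d_{ij}\ge Nk^{-1/20}$. Call an index $i\ge1$ \emph{loose} if it is tied to no other. Note that
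\begin{equation}\label{tie}
i\text{ and }j\text{ tied}\quad\Longrightarrow\quad n_i/n_j=a/b\ \text{ for positive integers }a,b\ll k^{1/20}.
\end{equation}

\begin{lemma}\label{lem:count}
The number of these diagrams with at least $\ell$ loose indices is $\ll k^\epsilon L^{r/2}k^{-\eta\ell/240}$.
\end{lemma}

\begin{proof}
There are $O(1)$ choices for the $d_{0i}$, and we fix one. At the cost of a factor $k^\epsilon$, we restrict the other variables to dyadic ranges $D_{ij}\le d_{ij}<2D_{ij}$, chosen to contain at least one diagram of the kind being counted. Let $T_i$ be the indicator of these restrictions at $i$ together with the condition $n_i\in I_i$.

Given an order, put $A_i=\prod_{j\prec i}D_{ij}$ and $B_i=\prod_{j\succ i}D_{ij}$, so that $A_iB_i\asymp N$. The row sums of $T_i$ are $\ll k^\epsilon(L/A_i+1)$, and its column sums are $\ll k^\epsilon(L/B_i+1)$. By Schur's test,
\[
\|T_i\|_{\mathrm{op}}^2\ll k^\epsilon L\Big(\frac LN+\frac1{A_i}+\frac1{B_i}+\frac1L\Big)\ll k^\epsilon L\min(A_i,B_i)^{-\eta}.
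\]
The last step uses $\min(A_i,B_i)\ll N^{1/2}\le k$.

Now choose the order uniformly at random. Fix a loose index $i$. Put $u_j=\log D_{ij}$ and $U=\sum_ju_j=\log N+O(1)$. We have $\log\min(A_i,B_i)\ge(\log A_i)(\log B_i)/U$. For distinct $j,l\ne i$, the event $j\prec i\prec l$ has probability $1/6$. So the mean of $\log\min(A_i,B_i)$ is at least
\[
\frac1{6U}\sum_ju_j(U-u_j)\ge\frac{U-\max_ju_j}6\ge\frac{\log k}{120}-O(1).
\]
Some order therefore has $\prod_i\min(A_i,B_i)\gg k^{\ell/120}$. The lemma follows from \eqref{network}.
\end{proof}

The diagonal terms involve the random variables
\[
\Theta=\sum_{d}\frac{X(d^2)}d=\prod_p\frac{1+1/p}{|1-e^{2i\theta_p}/p|^2},\qquad
M=\sum_d\frac{\mu(d)X(d^2)}{\tau(d)\,d}=\prod_p\Big(1-\frac{X(p^2)}{2p}\Big).
\]
Lemma \ref{lem:hyper}, applied on dyadic ranges, shows that the tails $d>D$ of both series have $L^r$ norm $O_r(D^{-1/3})$.

The Euler factors are positive, with logarithms $X(p^2)/p+O(p^{-2})$ and $-X(p^2)/2p+O(p^{-2})$ respectively. Hence, almost surely, $\Theta$ and $M$ are positive and $\Theta M^2\asymp1$ with absolute constants. Treating $p\le j$ and $p>j$ separately also gives
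\begin{equation}\label{thetamom}
\E\,\Theta^j\le(\log 3j)^{O(j)}.
\end{equation}
Let $\Theta_k$ and $M_k$ be the two series truncated at $d\le k^2$ and $d\le k^{100}$ respectively.

\begin{lemma}\label{lem:diag}
Let $\Lambda,N\ge1$. Suppose that $b:\mathbb Z\to\mathbb C$ is supported in $[1,k^2]$, has total variation $O(1/\Lambda)$, and satisfies $b(n)\ll\Lambda^{-1}e^{-c|n-N|/\Lambda}$. Then
\[
\Big\|\sum_nb(n)X(n)^2-\Theta_k\sum_nb(n)\Big\|_2^2\ll\frac1{\Lambda^2}\sum_{n\ge1}\tau(n)e^{-c|n-N|/\Lambda}.
\]
If $\Lambda,N\le k^2$, the $L^r$ norm of the same difference is $\ll_r k^\epsilon\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Since $X(n)^2=\sum_{d\mid n}X(d^2)$, the difference equals $\sum_{d\le k^2}\beta_dX(d^2)$, where
\[
\beta_d=\sum_{d\mid n}b(n)-\frac1d\sum_nb(n).
\]
For $d\le\Lambda$, the bound on the variation gives $\beta_d\ll1/\Lambda$. For $d>\Lambda$ we have $\sum_{d\mid n}|b(n)|\ll1/\Lambda$. Therefore
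\[
\sum_d|\beta_d|^2\ll\frac1\Lambda+\frac1\Lambda\sum_n\tau(n)|b(n)|.
\]
Orthonormality gives the first claim, and Lemma \ref{lem:hyper} gives the second.
\end{proof}

\subsection{From the model to newforms}

\begin{lemma}\label{lem:trace}
For $k\ge4$ and $q$ large,
\[
\E_f\prod_{i=1}^r\lambda_f(n_i)=\E\Big[\Theta\prod_{i=1}^rX(n_i)\Big]+O\Big(\frac{(n_1\cdots n_r)^3}q\Big).
\]
\end{lemma}

\begin{proof}
This is trivial unless $4n_1\cdots n_r<q$. For $4n<q$, the Eichler--Selberg formula (see \cite{Se}) shows that the trace of $n^{-\kappa/2}T_n$ on $S_k(\Gamma_0(q))$ is
\[
\frac{\kappa(q+1)}{12}\cdot\frac{1_{n=\square}}{\sqrt n}+O(n^2).
\]
Indeed, the local factors at $q$ in the elliptic and hyperbolic terms are at most $2$. The oldforms contribute $O(k\tau(n))$. Dividing by the case $n=1$ gives
\[
\E_f\lambda_f(n)=\frac{1_{n=\square}}{\sqrt n}+O(n^2/q)=\E[\Theta X(n)]+O(n^2/q).
\]
Finally, the Hecke relations expand the product into at most $\prod\tau(n_i)$ terms $\lambda_f(n)$ with $n\le n_1\cdots n_r$, in the same way for $\lambda_f$ and for $X$.
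\end{proof}

If $P$ is a polynomial in the $X(n)$, let $P_f$ be the result of substituting $\lambda_f(n)$ for $X(n)$. Thus $\Theta_f$ comes from $\Theta_k$, and we let $M_f$ come from $M_k$. Let $\widetilde\Theta$ have the law of $\Theta$ under the probability measure $\Theta\,d\mathbb P$.

Suppose that $q$ exceeds a sufficiently large absolute power of $k$. Then $\Theta_f\to\widetilde\Theta$ in law. Indeed, for fixed $D$ the part $d\le D$ is bounded, and all its moments converge by Lemma \ref{lem:trace}. The remaining part has mean square $O(D^{-2/3})+o(1)$, by Lemma \ref{lem:trace} and the Cauchy--Schwarz inequality. In the same way $M_f$ converges in law to a positive variable.

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{prop:holes}]
Modulo $x\mapsto x+1$, the region has an $h$-dense subset of $O(k)$ points. Let $z=x+iy$ be one of them. Put $P=\lfloor k^{\eps/2}\rfloor$ and
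\[
z_j=x+iy\exp(jk^{\eps/2-1/2})\qquad(1\le j\le P).
\]
These points lie within distance $h$ of $z$, and their windows are disjoint. Let $a_j(n)\ll H^{-1/2}$ be the coefficient of $\lambda_f(n)$ in $Z_f(z_j)$, restricted to its window. Then
\[
\frac1P\sum_j|Z_f(z_j)|^2=V_f+Q_f+O(k^{-10}),
\]
where
\[
V=\frac1P\sum_j\sum_n|a_j(n)|^2X(n)^2,\qquad
Q=\frac1P\sum_j\sum_{n\ne n'}a_j(n)\overline{a_j(n')}X(n)X(n').
\]
Since $H\gg k^\eps$, Lemma \ref{lem:diag} gives $\|V-\beta\Theta_k\|_r\ll_rk^{-\eps/3}$ for a number $\beta=1+o(1)$.

We claim that, with $\delta=\eps/1000$,
\begin{equation}\label{Qmom}
\E\,Q^{2s}\ll_sk^{-\delta s}\qquad\text{for every integer }s\ge1.
\end{equation}
Expand the moment. There are $2s$ labels $j$ and $4s$ variables $n_i$, and each nonzero term has a diagram. We use Lemma \ref{lem:count} with $m=1$, $L\asymp H\log k$ and $\eta=\eps/2$. The diagrams with at least $s$ loose indices contribute $\ll k^{\epsilon-\eps s/480}$.

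In every other diagram at least $3s$ indices are tied. All ratios $n_i/n_l$ are $1+O(k^{-1/4})$, so by \eqref{tie} tied indices have $n_i=n_l$. They therefore belong to different factors $Q$, and those factors have the same label. Thus at least $3s/2$ of the factors share their label with another factor. This happens for a proportion $O(P^{-3s/4})$ of the choices of labels. For each choice, the sum over the $n_i$ is $O(k^\epsilon)$, by Lemma \ref{lem:count} with $\ell=0$. This proves \eqref{Qmom}.

By the Cauchy--Schwarz inequality, the same moment bounds hold with the weight $\Theta$ inserted. Lemma \ref{lem:trace} and Markov's inequality now give
\[
\mathbb P_f\big(|Q_f|+|V_f-\beta\Theta_f|>k^{-\delta/4}\big)\ll k^{\delta s/2}\Big(k^{-\delta s}+\frac{k^{C_0s}}q\Big),
\]
with $C_0$ absolute. Take $s=\lceil4/\delta\rceil$. If $A$ is large enough, the right side is $O(k^{-2})$, and we may sum it over the $O(k)$ points $z$. Also $\Theta_f\ge1/\log k$ with probability $1-o(1)$. Hence, with probability $1-o(1)$, every one of these points has $\max_j|Z_f(z_j)|^2\gg1/\log k$.
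\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
For $1\le i\le r$, let $Y_i=\sum_na_i(n)X(n)$ be the model for a value of $\Phi_{f,z_1}$ or $\Phi_{f,z_2}$, or for the conjugate of such a value, restricted to its window. Then $a_i(n)\ll H^{-1/2}$, and the windows have length $\ll H\log k$. Put $V_{ij}=\sum_na_i(n)a_j(n)X(n)^2$ and
\[
E=\prod_{i=1}^rY_i-\sum_\pi\prod_{\{i,j\}\in\pi}V_{ij},
\]
where $\pi$ runs over the pairings of $\{1,\dots,r\}$. We first show that
\begin{equation}\label{weak}
\E[X(m)E]\longrightarrow0\qquad\text{for each fixed }m.
\end{equation}

Say that $\pi$ matches $(n_1,\dots,n_r)$ if $n_i=n_j$ for all $\{i,j\}\in\pi$. Tuples with exactly one matching pairing cancel in $E$. Tuples with more than one have at most $r/2-1$ distinct entries, so they contribute $O(k^\epsilon/H)$.

Next consider a diagram with no loose index. Since $N\gg k^{1/2}$, each index is tied to exactly one other. If $i$ and $j$ are tied, then \eqref{tie} and the separation of the heights show that they belong to the same point. Then $n_i/n_j=1+O(k^{-1/2}\log k)$, and \eqref{tie} forces $n_i=n_j$. So the ties form a matching pairing.

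It follows that a tuple with no matching pairing and nonzero expectation has a diagram with a loose index. By Lemma \ref{lem:count}, used with $\eta/2$, these tuples contribute $O(k^{\epsilon-\eta/480})$. This proves \eqref{weak}.

We next show that $V_{ij}\to c_{ij}\Theta$ in every $L^p$ with $p<\infty$, where $c_{ij}$ is the corresponding second moment of $(G_1,G_2)$. There are three cases.
\begin{itemize}
\item If $i$ and $j$ belong to different points, the windows are disjoint and $V_{ij}=0$.
\item Suppose they belong to the same point and the factors $e(\pm nx)$ cancel. This is automatic for $x\in\{0,1/2\}$. Lemma \ref{lem:diag} applies with $\Lambda=H$. By \eqref{w}, $\sum_na_i(n)a_j(n)$ is a Riemann sum tending to
\[
\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-s^2/2+is\omega}\,ds=e^{-\omega^2/2}.
\]
Here $\omega$ is $\zeta-\overline{\zeta'}$, $\zeta+\zeta'$ or $-\overline{\zeta}-\overline{\zeta'}$, according to which factors are conjugated. This limit is $c_{ij}$.
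\item Otherwise $x$ is irrational and $V_{ij}=\sum_nb(n)e(\pm2nx)X(n)^2$, with $b$ as in Lemma \ref{lem:diag}. For fixed $d$, the coefficient of $X(d^2)$ is $O_{d,x}(1/H)$ by partial summation. The argument of that lemma shows that the coefficients with $d>D$ have square sum $\ll1/D+k^\epsilon/H$. Hence $V_{ij}\to0$ in $L^2$. The majorant $\sum|b(n)|X(n)^2$ is bounded in every $L^p$, so $V_{ij}\to0$ in every $L^p$.
\end{itemize}

The majorant in the last case is available for every $x$. Together with \eqref{weak} for $m=1$, it shows that each $Y_i$ is bounded in every $L^p$, uniformly in the base point and locally uniformly in $\zeta$. Since the $X(m)$ form a basis, we conclude that
\[
\prod_{i=1}^rY_i\longrightarrow\Theta^{r/2}\sum_\pi\prod_{\{i,j\}\in\pi}c_{ij}\qquad\text{weakly in }L^2 .
\]
Test this against $\Theta\,\Theta_k^l$, which tends to $\Theta^{l+1}$ in $L^2$, and apply Lemma \ref{lem:trace}. Its error is $k^{O_{r,l}(1)}/q=o(1)$ by \eqref{range}. By Wick's formula, the joint moments have the limits claimed. The uniform moment bounds transfer in the same way.

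By \eqref{thetamom}, the limiting vectors have finite exponential moments, so they are determined by their moments. This gives convergence of the finite-dimensional laws. Finally, $\E_f|\Phi_{f,z_j}(\zeta)|^2$ is locally bounded in $\zeta$. Tightness follows from the sub-mean value inequality and Montel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Let $\mathcal G_\sigma=\{f:\Theta_f\ge\sigma,\ M_f\ge\sigma\}$. It has the required probability, because $\Theta_f$ and $M_f$ have positive limits in law.

Let $P$ be a polynomial of degree at most two in the $X(n)$, $n\le k^4$, whose coefficients have absolute sum at most $k^{10}$. We use Lemma \ref{lem:trace}, the bound $\Theta M^2\ll1$, and $\|M-M_k\|_4\ll k^{-33}$. They give
\begin{equation}\label{moll}
\E_f1_{\mathcal G_\sigma}|P_f|^2\le\sigma^{-2}\,\E_fM_f^2|P_f|^2\ll\E|P|^2+k^{-10}.
\end{equation}
By \eqref{w}, we may restrict all Fourier series to $N/2\le n\le2N$, with an exponentially small error. Part (a) then follows from \eqref{moll} and orthonormality.

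For (b), let $J\subset T$ have length $R$, and put $\Lambda=RH$. We choose a trigonometric polynomial $K$ with mean one.
\begin{itemize}
\item If $H/R<2$, let $L=0$ and $K=1$.
\item Otherwise let $L=\lfloor H/R\rfloor$. Selberg's minorant of degree $L$ for the interval $[-1/L,1/L]$ has integral $2/L-1/(L+1)$; see \cite[Chapter 1]{Mo}. Let $K$ be this minorant divided by its integral.
\end{itemize}
In both cases $\int_0^1\max(K,0)\le2$, the Fourier coefficients of $K$ are $O(1)$, and $K\le0$ at distance more than $2R/H$ from $\mathbb Z$. So if $J$ is bad, then
\[
S_f:=\frac1R\int_J\int_0^1|Z_f|^2K(x-x_0)\,dx\,dt\le\frac\sigma2 .
\]

Let $N_t,H_t$ be the parameters at height $t$, and let $N_J$ be the value of $N_t$ at an endpoint of $J$. By \eqref{w},
\[
W(n,n'):=\frac1R\int_J\frac{w(n/N_t)\,w(n'/N_t)}{\sqrt{2\pi}\,H_t}\,dt\ll\frac1\Lambda e^{-c|n-N_J|/\Lambda}.
\]
The model for $S_f$ is $V+Q$, where
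\[
V=\sum_nW(n,n)X(n)^2,\qquad Q=\sum_{0<|n-n'|\le L}\gamma(n,n')X(n)X(n'),
\]
and $\gamma(n,n')\ll W(n,n')$. Since $H\to\infty$, we have $\beta:=\sum_nW(n,n)=1+o(1)$. Thus, if $f\in\mathcal G_\sigma$ and $J$ is bad, then $|S_f-\beta\Theta_f|\ge\sigma/3$. By \eqref{moll}, this event has probability
\begin{equation}\label{cheb}
\ll\|V-\beta\Theta_k\|_2^2+\|Q\|_2^2+k^{-10}.
\end{equation}

As a function of $\log n$, $W(n,n)$ is a convolution of two log-concave functions. It is therefore unimodal, and its total variation is $O(1/\Lambda)$. Apply Lemma \ref{lem:diag} and sum over the $R_1/R$ intervals $J$. The points $N_J$ are spaced $\asymp\Lambda$ apart, so
\[
\sum_J\|V-\beta\Theta_k\|_2^2\ll\frac1{\Lambda^2}\sum_n\tau(n)e^{-cn/N}\ll\frac{N\log k}{\Lambda^2}\asymp\frac{R_1}R\cdot\frac{\log k}{RH}.
\]

It remains to show that $\|Q\|_2\ll1/R$. Split $Q=\sum_jQ_j$ according to the range $n\in N_J+[j\Lambda,(j+1)\Lambda)$. By \eqref{hecke}, $Q_j$ is a sum of terms $\gamma(da,db)X(ab)$ over triples $(d,a,b)$, with $da$ in this range and $0<d|a-b|\le L$.

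We claim that each value $m=ab$ arises from $O(1)$ triples. This rests on the bound $H^2/N=N/\kappa\ll1$. First, $d\sqrt m=\sqrt{nn'}$ lies in an interval of length $O(\Lambda)$ whose elements are $\asymp N$. As $d\le L$, the number of possible $d$ is
\[
\ll1+L\Lambda/N\le 1+H^2/N\ll1 .
\]
Second,
\[
0\le a+b-2\sqrt m=\frac{(a-b)^2}{(\sqrt a+\sqrt b)^2}\ll\frac{L^2}N\ll1,
\]
so there are $O(1)$ possibilities for $a+b$, and hence for $(a,b)$. This proves the claim.

By orthonormality,
\[
\|Q_j\|_2^2\ll\frac{e^{-c|j|}}{\Lambda^2}\sum_{d\le L}\frac\Lambda d\cdot\frac Ld\ll e^{-c|j|}\frac L\Lambda\le\frac{e^{-c|j|}}{R^2}.
\]
Summing the norms over $j$ gives $\|Q\|_2\ll1/R$. Part (b) follows on summing \eqref{cheb} over $J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J. Benatar, A. Borichev and M. Sodin, \emph{Zero distribution of power series and binary correlation of coefficients}, Amer. J. Math. \textbf{146} (2024).

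\bibitem{BNR} J. Benatar, A. Nishry and B. Rodgers, \emph{Moments of polynomials with random multiplicative coefficients}, Mathematika \textbf{68} (2022).

\bibitem{BSZ} P. Bleher, B. Shiffman and S. Zelditch, \emph{Universality and scaling of correlations between zeros on complex manifolds}, Invent. Math. \textbf{142} (2000).

\bibitem{BKY} V. Blomer, R. Khan and M. Young, \emph{Distribution of mass of holomorphic cusp forms}, Duke Math. J. \textbf{162} (2013).

\bibitem{CS} S. Chatterjee and K. Soundararajan, \emph{Random multiplicative functions in short intervals}, Int. Math. Res. Not. (2012).

\bibitem{CL} H. Cram\'er and M. R. Leadbetter, \emph{Stationary and related stochastic processes}, Wiley, 1967.

\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Real zeros of holomorphic Hecke cusp forms}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. \textbf{172} (2010).

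\bibitem{LMR} S. Lester, K. Matom\"aki and M. Radziwi\l\l, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. \textbf{20} (2018); arXiv:1501.01292.

\bibitem{Ma} K. Matom\"aki, \emph{Real zeros of holomorphic Hecke cusp forms and sieving short intervals}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{Mo} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS \textbf{84}, Amer. Math. Soc., 1994.

\bibitem{NP} D. Nualart and G. Peccati, \emph{Central limit theorems for sequences of multiple stochastic integrals}, Ann. Probab. \textbf{33} (2005).

\bibitem{RMF} \emph{On the expected number of real zeros of random modular forms}, preprint, arXiv:2612.43914.

\bibitem{PWX} M. Pandey, V. Y. Wang and M. W. Xu, \emph{Partial sums of typical multiplicative functions over short moving intervals}, Algebra Number Theory \textbf{18} (2024).

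\bibitem{R} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005).

\bibitem{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem{SX} K. Soundararajan and M. W. Xu, \emph{Central limit theorems for random multiplicative functions}, J. Anal. Math. \textbf{151} (2023).

\bibitem{Y} M. P. Young, \emph{The quantum unique ergodicity conjecture for thin sets}, Adv. Math. \textbf{286} (2016).

\end{thebibliography}

\end{document}
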